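\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\stir}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\title{Beyond BCFW shifts for multi-photon amplitudes in QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive a closed formula for the massless tree amplitudes $0\to e^-e^+N\gamma$ with $m$ photons of negative and $n$ photons of positive helicity. It has $\sum_r (r!)^2\stir{m}{r}\stir{n}{r}$ terms, each a single product of $2\times2$ matrices along the fermion line. It gives every boundary term of the LLYZ shift, and the LLYZ sum rule holds term by term. We also prove a lower bound on the number of terms generated by any sequence of BCFW, dressed BCFW and LLYZ shifts. The formula meets this bound at NMHV level and lies strictly below it for all $m,n\ge3$. For $m=n$, up to powers of $N$, it is shorter than every such recursion by a factor of at least $1.296^N$, and shorter than the MHV rules by at least $1.142^N$.
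\end{abstract}

\section{Introduction}

Precision predictions for lepton colliders require amplitudes with several hard photons. The basic example is $0\to e^-e^+N\gamma$ with massless fermions. Its $N!$ Feynman diagrams were written in spinor form by Kleiss and Stirling \cite{KS}. With $m$ photons of negative and $n$ photons of positive helicity, a good gauge leaves $mn(N-2)!$ of them \cite{BBV}. The maximally helicity violating (MHV) amplitudes, with $m=1$, collapse to one term \cite{KS,BG}. It is natural to ask how short the other amplitudes can be made.

On-shell methods give partial answers. Ozeren and Stirling \cite{OS} applied both the BCFW recursion \cite{BCF,BCFW} and the MHV rules \cite{CSW} to this process. Badger and Henn \cite{BH} used the strong fall-off under a shift of the two fermions \cite{BBV} to build a dressed recursion, and solved it for $m=2,3$. More recent constructive work treats massive QED through nine points \cite{CM}.

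The question of which shift is the most economical was raised by Li, Liu, Yan and Zhao \cite{LLYZ}. They proved that the boundary terms of the shifts $[1,\gamma^-\rangle$ add up to the amplitude, and based on this a new recursion, the LLYZ shift. It needs fewer independent terms than the shifts they compared it with. Its total number of terms grows much faster, however, and they left open how to reduce this growth.

In this work we remove the rapid growth by solving the problem in closed form. The amplitude is a sum over chains of vertices, each of which emits at least one photon of each helicity. The number of chains is
\begin{equation}\label{Z}
Z(m,n)=\sum_{r\ge1}(r!)^2\stir{m}{r}\stir{n}{r},
\end{equation}
where $\stir{n}{r}$ counts the partitions of $n$ objects into $r$ non-empty sets. We then show that every recursion built from the shifts of Refs.~\cite{OS,BH,LLYZ}, mixed in any way, has at least
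\begin{equation}\label{Lambda}
\Lambda(m,n)=\sum_{r\ge1}\frac{2^{r-1}}{r}\,(r!)^2\stir{m}{r}\stir{n}{r}
\end{equation}
terms. Hence no choice of shifts can match the formula once $m,n\ge3$. For twelve photons with $m=n$ the formula has about $6.5\times10^6$ terms, against $4.9\times10^9$ for the LLYZ shift.

Our derivation builds on two earlier ideas. Mansfield \cite{Mansfield} obtained the MHV rules from a field redefinition that removes one of the two three-point vertices. Kakkad, Kotko and Sta\'sto \cite{KKS} removed both in Yang--Mills theory by two successive canonical transformations, but their vertices are multiple sums that were not found to collapse. Here we apply the self-dual and anti-self-dual dressings simultaneously, and do not require the transformation to be canonical. In an Abelian theory every vertex can then be summed.

Section \ref{sec:bcfw} recalls the BCFW and LLYZ recursions. Section \ref{sec:formula} states the formula and works out the four-photon case, and Section \ref{sec:proof} proves it. Section \ref{sec:boundary} computes the LLYZ boundary terms. Section \ref{sec:compare} proves the bound \eqref{Lambda} and compares the methods. Section \ref{sec:general} gives a weaker bound that applies to general rational representations. We end with a discussion.

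\section{BCFW recursion relation and the LLYZ shift}\label{sec:bcfw}

All momenta are outgoing. The fermions are $1^-$ and $2^+$, and the other fermion helicities follow by parity. The letter $j$ labels a photon of negative helicity, $p$ one of positive helicity, and $i$ either. For a set $S$ of photons, $k_S=\sum_{i\in S}k_i$. We write $k_i=|i\rangle[i|$ and $(k_a+k_b)^2=\an{ab}[ba]$. Any momentum $Q$ then obeys $\langle a|QQ|c\rangle=Q^2\an{ac}$ and
\begin{equation}\label{det}
\langle a|Q|b]\langle c|Q|d]-\langle a|Q|d]\langle c|Q|b]=Q^2\an{ac}[db].
\end{equation}
With reference spinors $|\xi\rangle$ and $|\eta]$, the polarizations are
\begin{equation}
\epsilon_p=\frac{|\xi\rangle[p|}{\an{\xi p}},\qquad
\epsilon_j=\frac{|j\rangle[\eta|}{[\eta j]}.
\end{equation}
Up to couplings and a constant normalization, the amplitude is
\begin{equation}\label{feyn}
A_{m,n}=\sum_{\text{orderings}}\langle1|\,\epsilon_{i_1}\,
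\frac{k_1+k_{i_1}}{(k_1+k_{i_1})^2}\,\epsilon_{i_2}\cdots\epsilon_{i_N}\,|2].
\end{equation}

The shift $[a,b\rangle$ is $|\hat a]=|a]+z|b]$, $|\hat b\rangle=|b\rangle-z|a\rangle$. When the shifted amplitude $\hat A(z)$ has a finite limit $B$ at infinity, Cauchy's theorem gives
\begin{equation}\label{bcfw}
A=B+\sum_{\rm channels}\hat A_L\,\frac{1}{K^2}\,\hat A_R ,
\end{equation}
where the channels are those that separate $a$ from $b$. For $B=0$ this is the BCFW recursion. If $\hat A$ falls faster than $1/z$, one may multiply it by a polynomial that deletes some channels. This is the dressed recursion \cite{BH}.

The shift $[1,j\rangle$ has a non-zero boundary term $B_j$. The main identity of Ref.~\cite{LLYZ} is
\begin{equation}\label{sumrule}
\sum_j B_j=A_{m,n}.
\end{equation}
The channels of these $m$ shifts therefore add up to $(m-1)A_{m,n}$, which is the LLYZ shift.

\section{Helicity amplitudes as sums over chains}\label{sec:formula}

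For a momentum $K$ on the fermion line, define
\begin{equation}\label{flat}
\omega_K=\langle\xi|K|\eta],\qquad E_K=\frac{K^2}{\omega_K},\qquad
K^\flat=K-E_K|\xi\rangle[\eta|=|K\rangle[K| ,
\end{equation}
and the propagator
\begin{equation}
G_K=\begin{pmatrix}1/K^2&0\\0&1/\omega_K\end{pmatrix}.
\end{equation}
The relative scale of $|K\rangle$ and $[K|$ on an internal line drops out below. At the ends of the line we use the spinors $|1\rangle,|1]$ for $K=k_1$, and $-|2\rangle,|2]$ for $K=-k_2$.

A vertex emits a set $M$ of negative-helicity photons and a set $P$ of positive-helicity photons. It takes $K$ to $L=K+k_M+k_P$. With the soft factors
\begin{equation}
\sigma_p=\frac{\an{KL}}{\an{Kp}\an{Lp}},\qquad
\sigma_j=\frac{[KL]}{[Kj][Lj]},
\end{equation}
the vertex is the matrix
\begin{equation}\label{V}
V=\frac{\prod_{i\in M\cup P}\sigma_i}{\an{KL}[LK]}
\begin{pmatrix}v_{11}&v_{12}\\v_{21}&v_{22}\end{pmatrix},
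\end{equation}
where
\begin{equation}\label{v}
\begin{aligned}
v_{11}&=-\langle K|k_M|L]\,(L^\flat-k_P)^2-E_K\langle K|k_M|\eta]\langle\xi|k_P|L],\\
v_{12}&=\langle K|k_M|L]\langle L|k_P|\eta],\\
v_{21}&=\langle\xi|k_M|K]\langle K|k_P|L],\\
v_{22}&=\an{\xi K}[KL]\langle L|k_M|\eta]+\an{KL}[K\eta]\langle\xi|k_M|L].
\end{aligned}
\end{equation}

A \emph{chain} $C=(M_1,P_1;\dots;M_r,P_r)$ consists of an ordered partition of the negative-helicity photons and one of the positive-helicity photons, into the same number $r$ of non-empty sets. Put $K_0=k_1$ and $K_s=K_{s-1}+k_{M_s}+k_{P_s}$, so that $K_r=-k_2$. Let $V_s$ be the vertex from $K_{s-1}$ to $K_s$. Our main result is that, for all $m,n\ge1$,
\begin{equation}\label{main}
\boxed{\;A_{m,n}=\sum_C A_C,\qquad
A_C=\bigl(V_1\,G_{K_1}V_2\,G_{K_2}\cdots G_{K_{r-1}}V_r\bigr)_{11}\;}
\end{equation}
for any $\xi,\eta$ at which the denominators do not vanish. We call this the chain formula. There are $r!\stir{m}{r}\,r!\stir{n}{r}$ chains of length $r$, which gives Eq.~\eqref{Z}. These numbers are known in combinatorics as relatives of the poly-Bernoulli numbers \cite{BHaj}.

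Like a Feynman diagram, $A_C$ is one product of $2\times2$ matrices. We count it as one term, just as the nested spinor strings inside a BCFW term are not multiplied out. A vertex costs $O(|M|+|P|)$ arithmetic operations, so a term costs $O(N)$. A term of any other representation that depends on all the photons costs at least as much, up to a constant.

The only chain with $r=1$ gives
\begin{equation}\label{one}
\frac{\langle1|k_M|2]\,(k_1+k_M)^2}{\an{12}[21]}
\prod_p\frac{\an{12}}{\an{1p}\an{2p}}\prod_j\frac{[12]}{[1j][2j]},
\end{equation}
where $M$ contains all the negative-helicity photons. For $m=1$ or $n=1$ there is no other chain. For $m=1$, Eq.~\eqref{one} is the known MHV amplitude $-\an{1j}^2\an{12}^{n-1}/\prod_p\an{1p}\an{2p}$.

The first non-trivial case is $0\to e^-e^+4\gamma$ with $m=n=2$. Besides Eq.~\eqref{one} there are four chains $(j,p;j',p')$. With $K=k_1+k_j+k_p$, the first row of $V_1$ and the first column of $V_2$ are
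\begin{equation}
\frac{\an{1j}}{\an{1p}[1j]}\,\bigl([pK],\ [p\eta]\bigr),\qquad
\frac{[2p']}{\an{2p'}[2j']}\begin{pmatrix}\an{Kj'}\\ \an{\xi j'}\end{pmatrix}.
\end{equation}
In the second expression we used $\langle p'|K+k_2|j']=0$. By Eq.~\eqref{flat} the reference spinors cancel in the product, leaving
\begin{equation}\label{two}
A_C=\frac{\an{1j}[2p']\,\langle j'|K|p]}{\an{1p}[1j]\an{2p'}[2j']\,K^2}.
\end{equation}
Up to one overall sign, Eqs.~\eqref{one} and \eqref{two} are the five terms obtained from Feynman diagrams in Section 3 of Ref.~\cite{LLYZ}.

\section{Proof of the chain formula for general processes}\label{sec:proof}

We first write the sum of Feynman diagrams as an entry of an inverse matrix. Let $\Omega$ be the set of all photons. Take a generic off-shell momentum $q$, and put $K_S=q+k_S$ for $S\subseteq\Omega$. Define a block matrix $\mathcal D$, indexed by the subsets of $\Omega$, whose only non-zero blocks are
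\begin{equation}
\mathcal D_{S,S}=K_S,\qquad \mathcal D_{S,S\cup\{i\}}=-\epsilon_i\quad(i\notin S).
\end{equation}
It is triangular. Expanding its inverse around the diagonal gives
\begin{equation}\label{inv}
(\mathcal D^{-1})_{\emptyset,\Omega}=\sum_{\text{orderings}}
\frac{K_\emptyset}{K_\emptyset^2}\,\epsilon_{i_1}\frac{K_{\{i_1\}}}{K_{\{i_1\}}^2}\cdots
\epsilon_{i_N}\frac{K_\Omega}{K_\Omega^2}.
\end{equation}
We will multiply $\mathcal D$ on both sides by triangular matrices, chosen so that all transitions with photons of only one helicity disappear.

As in the perturbiner method \cite{RS}, introduce commuting variables $t_i$ with $t_i^2=0$. Write $f|_I$ for the coefficient of $\prod_{i\in I}t_i$ in $f$. For a momentum $K$ define
\begin{equation}
\begin{gathered}
g_p(K)=\frac{\an{K\xi}}{\an{Kp}\an{\xi p}},\qquad
g_j(K)=\frac{[K\eta]}{[Kj][\eta j]},\qquad
g_K=\sum_i t_i\,g_i(K),\\
|a_K\rangle=\sum_j\frac{t_j|j\rangle}{[jK]},\qquad
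[b_K|=\sum_p\frac{t_p[p|}{\an{pK}} .
\end{gathered}
\end{equation}
The Schouten identity gives
\begin{equation}\label{schouten}
\sum_i t_i\bigl(g_i(K)k_i-\epsilon_i\bigr)=|K\rangle[b_K|+|a_K\rangle[K|,\qquad
g_i(K)-g_i(L)=\sigma_i .
\end{equation}
For $R\subseteq S$, let $K=K_R$, $L=K_S$ and $I=S\setminus R$. Set $|\ell\rangle=|K\rangle+|a_K\rangle$ and $[\rho|=[L|+[b_L|$. The two triangular matrices have the blocks
\begin{equation}
U_{R,S}=e^{g_K}\begin{pmatrix}\langle\ell|\\ \langle\xi|\end{pmatrix}\bigg|_I,\qquad
\tilde U_{R,S}=e^{-g_L}\bigl(\,|\rho],\ |\eta]\,\bigr)\Big|_I ,
\end{equation}
and vanish for $R\not\subseteq S$. Note that $U$ is built from the momentum on its left, and $\tilde U$ from the momentum on its right. Their diagonal blocks are invertible because $\omega_K=\an{\xi K}[K\eta]\neq0$. With $W=U\mathcal D\tilde U$ we therefore have
\begin{equation}\label{UWU}
\mathcal D^{-1}=\tilde U\,W^{-1}U .
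\end{equation}

Next we compute $W$. If a row $R$ of a triangular matrix has generating function $f(t)$, then its product with $\mathcal D$ has generating function
\begin{equation}
f\Bigl(K-\sum_i t_i\epsilon_i\Bigr)+\sum_i t_i\frac{\partial f}{\partial t_i}\,k_i .
\end{equation}
Apply this to the two rows of $U$. The derivative of $\langle\ell|$ does not contribute, since $\langle j|k_j=0$. By Eqs.~\eqref{flat} and \eqref{schouten}, the result is to multiply each row by
\begin{equation}
\mathcal K=|\ell\rangle[K|+|K\rangle[b_K|+E_K|\xi\rangle[\eta| .
\end{equation}
Multiplying by $\tilde U$ and using $\an{\ell\ell}=0$, we find
\begin{equation}\label{W}
W_{R,S}=e^{\sum_i t_i\sigma_i}
\begin{pmatrix}
E_K\an{\xi\ell}[\rho\eta]+\an{a_KK}[b_K\rho]&\ \an{a_KK}[b_K\eta]\\[2pt]
\an{\xi\ell}[K\rho]+\an{\xi K}[b_K\rho]&\ \an{\xi\ell}[K\eta]+\an{\xi K}[b_K\eta]
\end{pmatrix}\Bigg|_I .
\end{equation}
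For $I=\emptyset$ this is $G_K^{-1}$.

Now let $I=M\cup P$ be non-empty. Read as ordinary polynomials, the four entries in Eq.~\eqref{W} contain no square $t_i^2$. The only candidate is $[b_Kb_L]$, where it is multiplied by $[pp]=0$. For any such polynomial $f$,
\begin{equation}
e^{\sum_i t_i\sigma_i}f\,\Big|_I=\Bigl(\prod_{i\in I}\sigma_i\Bigr)\,
f\bigl(t_i=1/\sigma_i\text{ for }i\in I,\ t_i=0\text{ otherwise}\bigr).
\end{equation}
This substitution is the step that collapses the vertex, because it turns every sum over photons into a total momentum. With $Q=L^\flat-k_P=K+k_M-E_L|\xi\rangle[\eta|$, it gives
\begin{equation}
|a_K\rangle=\frac{k_M|L]}{[KL]},\qquad
[b_K|=-\frac{\langle L|k_P}{\an{KL}}=\frac{\langle L|Q}{\an{KL}},\qquad
[\rho|=\frac{\langle K|Q}{\an{KL}} .
\end{equation}
Since $\langle K|K|\eta]=0$ and $\langle\xi|L|L]=0$, it follows that
\begin{equation}
\an{\xi\ell}=\frac{\langle\xi|Q|L]}{[KL]}=-\frac{\langle\xi|k_P|L]}{[KL]},\qquad
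[\rho\eta]=\frac{\langle K|k_M|\eta]}{\an{KL}},\qquad
[b_K\rho]=\frac{Q^2}{\an{KL}} .
\end{equation}
Multiply the matrix in Eq.~\eqref{W} by $\an{KL}[KL]$. Its first row becomes $(v_{11},v_{12})$ directly. By Eq.~\eqref{det}, its $21$ entry becomes
\begin{equation}
Q^2\an{\xi K}[KL]-\langle\xi|Q|L]\langle K|Q|K]
=-\langle\xi|Q|K]\langle K|Q|L]=v_{21}.
\end{equation}
In the $22$ entry, insert $\an{\xi\ell}=\an{\xi K}+\langle\xi|k_M|L]/[KL]$ and $\langle L|Q|\eta]=\an{LK}[K\eta]+\langle L|k_M|\eta]$. The two terms without $k_M$ cancel, and $v_{22}$ remains. Thus $W_{R,S}=-V$.

The vertex vanishes unless both helicities are present. For $M=\emptyset$ this is clear, since every term of Eq.~\eqref{v} contains $k_M$. For $P=\emptyset$, the entries $v_{11}$, $v_{12}$ and $v_{21}$ vanish because $k_P=0$ and $(L^\flat)^2=0$. In this case $k_M=L-K$, so that
\begin{equation}
\langle L|k_M|\eta]=\an{KL}[K\eta],\qquad
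\langle\xi|k_M|L]=-\an{\xi K}[KL],
\end{equation}
and $v_{22}$ vanishes too. Expanding $W^{-1}$ around its diagonal therefore gives
\begin{equation}\label{Winv}
(W^{-1})_{\emptyset,\Omega}=\sum_C G_{K_0}V_1G_{K_1}\cdots V_rG_{K_r}.
\end{equation}

Finally, multiply the $(\emptyset,\Omega)$ block of Eq.~\eqref{UWU} by $K_\emptyset^2K_\Omega^2$, and let $K_\emptyset\to k_1$ and $K_\Omega\to-k_2$. For generic $\xi,\eta$ and generic on-shell momenta, all other denominators stay non-zero. By Eq.~\eqref{inv}, the left side tends to $|1]\,A_{m,n}\langle K_\Omega|$. The right side is a sum of terms $\tilde U_{\emptyset,R}(W^{-1})_{R,S}U_{S,\Omega}$. Only the $11$ entry of $(W^{-1})_{\emptyset,\Omega}$ has both poles. By Eq.~\eqref{Winv}, the right side thus tends to $|1]\sum_CA_C\,\langle K_\Omega|$. This proves Eq.~\eqref{main} for generic $\xi,\eta$, and by continuity wherever its terms are defined.

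\section{Boundary terms of the LLYZ shift}\label{sec:boundary}

The chain formula determines each $B_j$ separately. Choose $|\xi\rangle=|1\rangle$ and keep $\eta$ generic. This is allowed, because $\omega_{k_1}$ does not occur in a denominator of Eq.~\eqref{main}. We claim that
\begin{equation}\label{Bj}
B_j=\sum_{C:\ j\in M_1}c_j(C)\,A_C,\qquad
c_j(C)=\prod_{i\in M_1\setminus\{j\}}\frac{[jK_1]\,[1i]}{[1K_1]\,[ji]} .
\end{equation}

Suppose first that $j\in M_1$. The shift $[1,j\rangle$ leaves $K_1,\dots,K_r$ and $\langle1|k_{M_1}$ unchanged. All dependence of $A_C$ on $z$ then lies in the factor
\begin{equation}
\frac{[\hat1K_1]^{|M_1|-1}}{\prod_{i\in M_1}[\hat1i]}
\end{equation}
of $V_1$. Its limit at infinity is $c_j(C)$ times its value at $z=0$.

Suppose instead that $j\in M_s$ with $s\ge2$. The lines $K_1,\dots,K_{s-1}$ are shifted by $z|\xi\rangle[j|$. Normalize their spinors as $[K|=\langle\xi|K$ and $|K\rangle=K|\eta]/\omega_K$. Then $[K|$, $\omega_K$ and $\an{\xi K}$ are unchanged, while $|K\rangle$ moves linearly along $|\xi\rangle$. The quantities $K^2$, $E_K$ and $\an{Kp}$ grow linearly, and $(K^\flat-k_P)^2=O(z)$. Every vertex has $|P|\ge1$, so Eqs.~\eqref{V} and \eqref{v} give the following estimates.
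\begin{itemize}
\item In $V_1$ the scalar prefactor is $O(z^{-2})$ and the first row of $v$ is $O(z)$.
\item In $V_2,\dots,V_{s-1}$ the prefactor is $O(z^{-2})$. In $V_s$ it is $O(z^{-1})$.
\item In $V_2,\dots,V_s$ the first row of $v$ is $O(z^2)$ and the second row is $O(z)$. For $V_s$ this uses the fact that $k_{M_s}$ is shifted by $-z|\xi\rangle[j|$, so that $\langle K|k_{M_s}=O(z)$ and $\langle\xi|k_{M_s}=O(1)$.
\end{itemize}
The propagator in front of each of $V_2,\dots,V_s$ supplies a factor $1/z$ to its first row. Each product $GV$ is therefore bounded, and the first row of $V_1$ makes $A_C=O(1/z)$. This proves Eq.~\eqref{Bj}.

Now apply Lagrange interpolation to the homogeneous polynomial $[\mu K_1]^{|M_1|-1}$, with nodes at the spinors $|j]$ for $j\in M_1$. Evaluating at $|\mu]=|1]$ gives
\begin{equation}
\sum_{j\in M_1}c_j(C)=1 .
\end{equation}
The sum rule \eqref{sumrule} thus holds for each chain separately.

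\section{Comparison of the chain formula with shifts in the BCFW method}\label{sec:compare}

We count terms as in Refs.~\cite{BH,LLYZ}. A three-point amplitude, or an amplitude with $m=1$ or $n=1$, is one term. A channel contributes the product of the numbers of terms on its two sides, and terms are not recombined. By a \emph{shift scheme} we mean any recursion that expands each amplitude with $m,n\ge2$ by one of the following steps. The step may be chosen anew for every subamplitude.
\begin{itemize}
\item A shift $[\gamma^-,a\rangle$ or $[a,\gamma^+\rangle$ with any other leg $a$, or a shift $[f,f'\rangle$ of the two fermions.
\item The LLYZ shift, or its mirror image, which is the sum of the shifts $[\gamma^+,2\rangle$.
\item A dressed shift $[f,f'\rangle$ with any of its two-particle channels deleted, as long as one remains, or a dressed shift $[\gamma^-,\gamma^+\rangle$ with one two-particle channel deleted.
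\end{itemize}
This list contains all the shifts found to work in Ref.~\cite{LLYZ}, and the recursion of Ref.~\cite{BH}. Let $T(m,n)$ be the least number of terms over all shift schemes. We prove that
\begin{equation}\label{bound}
T(m,n)\ge\Lambda(m,n)\qquad\text{for all }m,n\ge1 .
\end{equation}

Put $F=\sum_{m,n\ge1}T(m,n)x^my^n/(m!\,n!)$. An amplitude with two or more photons vanishes unless both helicities occur. In a two-particle channel on the side of the shifted square spinor, the square spinors become parallel, so only a negative-helicity photon contributes. That side therefore has generating function $F+x$, and the other side has $F+y$. Shifting a photon corresponds to a derivative. If both shifted legs are photons, they can be assigned to the two fermions in two ways. This gives Table~\ref{tab:steps}. The remaining steps are mirror images under $x\leftrightarrow y$.

\begin{table}[ht]
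\centering
\begin{tabular}{|c|c|c|}
\hline
step & terms produced & compared with\\ \hline
$[\gamma^-,\gamma^-\rangle$ & $2(F_x+1)F_x$ & $F_{xx}$\\
$[\gamma^-,\gamma^+\rangle$ & $2(F_x+1)(F_y+1)$ & $F_{xy}$\\
$[f,\gamma^+\rangle$ & $(F+x)(F_y+1)$ & $F_y$\\
$[f,f'\rangle$ & $(F+x)(F+y)$ & $F$\\
LLYZ & $x(F+x)F_x$ & $F$\\ \hline
\end{tabular}
\caption{The number of terms that a step produces for $A_{m,n}$ is the coefficient in the middle column at the position where $T(m,n)$ stands in the right column.}
\label{tab:steps}
\end{table}

With $\alpha=e^x-1$, $\beta=e^y-1$ and $w=\alpha\beta$, the generating function of $\Lambda$ is
\begin{equation}
\Phi=\phi(w)=-\tfrac12\ln(1-2w)=\sum_{r\ge1}\frac{2^{r-1}}{r}w^r .
\end{equation}
It obeys $\phi'=1+2w\phi'$, $\phi''=2\phi'^2$, $\Phi_x=(\beta+w)\phi'$ and $\Phi_y=(\alpha+w)\phi'$. For $m=1$ or $n=1$, both sides of Eq.~\eqref{bound} equal $1$. Each step produces a sum of products of counts with fewer photons. By induction on $N$, it is enough to replace $F$ by $\Phi$ in Table~\ref{tab:steps} and check that the middle column dominates the right one for $m,n\ge2$. Below, $\succeq$ means an inequality between all Taylor coefficients in $x$ and $y$, and $H_r=1+\frac12+\dots+\frac1r$ with $H_0=0$.

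\begin{itemize}
\item For $[\gamma^-,\gamma^-\rangle$ we have $\Phi_{xx}=\Phi_x+2\Phi_x^2$. The difference of the two columns is $\Phi_x\succeq0$.

\item For $[\gamma^-,\gamma^+\rangle$ we have $\Phi_{xy}=e^{x+y}\phi'+2\Phi_x\Phi_y$. The difference is $1+(\alpha+\beta+w)\phi'$. Deleting a two-particle channel subtracts $\Phi_x$ or $\Phi_y$. This leaves $1+\alpha\phi'$ or $1+\beta\phi'$, and both are $\succeq0$.

\item For $[f,\gamma^+\rangle$ the difference is
\begin{equation}
\Delta=(\alpha+w)\,\phi'(\phi-1)+x(\alpha+w)\phi'+\phi+x .
\end{equation}
The coefficient of $w^r$ in $\phi'(\phi-1)$ is $2^{r-1}(H_r-2)$. It equals $-1,-1,-1,-\frac23$ for $r=0,1,2,3$ and is positive afterwards. With $h=1/(1-w)$ we thus have $\phi'(\phi-1)\succeq-h$, as well as $\phi'\succeq h$ and $\phi\succeq wh$. Hence $\Delta\succeq(xe^x-\alpha)h\succeq0$.

\item For $[f,f'\rangle$ the multi-particle channels give $\Phi^2$. The coefficient of $w^r$ in $\phi^2$ is $2^{r-1}H_{r-1}/r$, so $\Phi^2\succeq\Phi-w$. The missing $w$ stands for one term at each $(m,n)$. Any one two-particle channel supplies it, so the dressed shift is covered as well.

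\item For the LLYZ shift, $x\Phi_x=xe^x\beta\phi'\succeq w\phi'\succeq\Phi$. The multi-particle channels therefore give at least $\Phi^2$. For $m\ge2$ there is also a two-particle channel, and the previous argument applies.
\end{itemize}
This completes the proof of Eq.~\eqref{bound}.

The bound identifies the best shifts in two regimes. For $m=2$ it reads $\Lambda=2^{n+1}-3$. This is the count found for the shift $[1,\gamma^+\rangle$ in Ref.~\cite{LLYZ}, so that shift is optimal for NMHV amplitudes.

For fixed $m$ and $n\to\infty$ we have $\Lambda\sim2^{m-1}(m-1)!\,m^n$. The shift $[\gamma^-,\gamma^-\rangle$ is always valid \cite{OS}. If it is used all the way down to $m=1$, its generating function obeys $F_{xx}=2F_x(F_x+1)$ with $F_x(0,y)=e^y-1$. Then $\partial_x^mF$ is a polynomial of degree $m$ in $F_x$ with leading coefficient $2^{m-1}(m-1)!$, and the count is asymptotic to $\Lambda$. So $[\gamma^-,\gamma^-\rangle$ is asymptotically optimal at every fixed $m$, in line with the tables of Ref.~\cite{LLYZ}.

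We now compare with the chain formula. The weight $2^{r-1}/r$ equals $1$ for $r=1,2$ and exceeds $1$ for $r\ge3$. Therefore
\begin{equation}
Z(m,n)\le T(m,n),\qquad\text{with strict inequality for all }m,n\ge3 .
\end{equation}
At fixed $m$ and large $n$ we have $Z\sim m!\,m^n$, which is smaller than the best shift scheme by the factor $2^{m-1}/m$.

The MHV rules are not a shift scheme in our sense, and need a separate comparison. Their diagrams are strings of $m$ vertices, each with one negative-helicity photon. Choosing the reference spinor $|2]$ removes the diagrams whose last vertex has no positive-helicity photon \cite{OS}, and leaves $m!\,[m^n-(m-1)^n]$. Given a chain, order each $M_s$ by label and attach $P_s$ to the last of these vertices. This maps the chains injectively to the remaining diagrams, and for $m\ge2$ it misses some. The chain formula is therefore shorter for every $m\ge2$.

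For $m=n$ both gains are exponential. Put $a_r=r!\stir{n}{r}$. The sums $\sum_ra_rt^r$ have the exponential generating function $1/(1-t(e^x-1))$, so they grow like $n!/\ln^n(1+1/t)$. The Cauchy--Schwarz inequality gives
\begin{equation}
\frac1n\Bigl(\sum_ra_rt^r\Bigr)^2\le\sum_ra_r^2t^{2r}\le\Bigl(\sum_ra_rt^r\Bigr)^2 .
\end{equation}
Take $t=1$ for $Z$ and $t=\sqrt2$ for $\Lambda$. Up to powers of $N=2n$, we obtain $Z\approx(n!)^2/(\ln2)^N$ and
\begin{equation}
\frac{\Lambda}{Z}\approx\Bigl(\frac{\ln2}{\ln(1+2^{-1/2})}\Bigr)^N=(1.296\ldots)^N,\qquad
\frac{\text{MHV rules}}{Z}\approx\bigl(\sqrt e\,\ln2\bigr)^N=(1.142\ldots)^N .
\end{equation}

Table~\ref{tab:counts} lists some values.\footnote{For the two starred entries, Ref.~\cite{LLYZ} prints $144178$ and $23608048$, and the first of these would violate Eq.~\eqref{bound}. Our values follow from the first row of Table~\ref{tab:steps}, with the shift always applied to the less numerous helicity. The printed values result if the overall factor $2$ of that row is omitted at $m=5$.}

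\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$(m,n)$ & $(2,3)$ & $(3,3)$ & $(3,4)$ & $(4,4)$ & $(5,5)$ & $(6,6)$\\ \hline
LLYZ shift & 14 & 273 & 1044 & 35344 & 9793805 & 4921520256\\
$[1,\gamma^+\rangle$ & 13 & 106 & 451 & 5041 & 424592 & 55741427\\
$[\gamma^-,\gamma^-\rangle$ & 14 & 112 & 444 & 4344 & $288356^*$ & $29259856^*$\\ \hline
bound $\Lambda$ on all schemes & 13 & 85 & 373 & 3077 & 192181 & 18392645\\
MHV rules & 14 & 114 & 390 & 4200 & 252120 & 22342320\\ \hline
chain formula & 13 & 73 & 301 & 2069 & 95401 & 6487445\\ \hline
\end{tabular}
\caption{Number of terms in $A_{m,n}$. The unstarred entries of the first three rows are taken from Ref.~\cite{LLYZ}.}
\label{tab:counts}
\end{table}

The advantage of the LLYZ shift was its small number of independent terms, meaning those not related by relabelling photons of equal helicity. In Eq.~\eqref{main}, an independent term is fixed by the sizes of the sets $M_s$ and $P_s$. Their number is
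\begin{equation}
\sum_r\binom{m-1}{r-1}\binom{n-1}{r-1}=\binom{m+n-2}{m-1},
\end{equation}
the same as for the MHV rules. For $m=2$ it is $n$, as for the LLYZ shift. For $m=3$ it is $n(n+1)/2$, against $n^2$ for the LLYZ shift \cite{LLYZ}.

\section{Number of terms in general representations}\label{sec:general}

It remains to ask how much any other method could gain. Counting poles is a familiar way to bound the size of an amplitude \cite{KOR}, and here we count iterated residues instead. Let $m\le n$. Suppose that $A_{m,n}$ is a sum of $\tau$ rational functions of the spinors, each with a denominator of degree at most $D\ge1$ in the square spinors. Spurious poles of any kind are allowed. Then
\begin{equation}\label{general}
\tau\ \ge\ \frac{(m!)^2}{D^{m-1}}\stir{n}{m}.
\end{equation}

To prove this, fix generic momenta and a generic spinor $|\zeta]$. Restrict all functions to the $(m-1)$-dimensional affine space $\Pi$ given by the multi-line shifts \cite{Risager}
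\begin{equation}
|j]\to|j]+z_j|\zeta],\qquad |2]\to|2]+z_2|\zeta],\qquad
z_2|2\rangle+\sum_jz_j|j\rangle=0 .
\end{equation}
Call a rational function on $\Pi$ admissible if its poles lie in a hypersurface of degree at most $D$. We show by induction on $m$ that Eq.~\eqref{general} holds for any decomposition of $A_{m,n}|_\Pi$ into admissible functions. For $m=1$ the space is a point, and the bound is $1$.

For $m\ge2$, choose a photon $j$ and a set $P$ of positive-helicity photons with $1\le|P|\le n-m+1$. Put $K=k_1+k_j+k_P$. The shifted invariant $K^2+z_j\langle j|K|\zeta]$ vanishes on a hyperplane $H\subset\Pi$. The spaces $\Pi$ sweep out the kinematic space, in which different channels define different hypersurfaces. For generic $\Pi$, no other propagator therefore vanishes identically on $H$. Since $z_j$ is fixed on $H$, the residue there factorizes into a non-zero constant and $A_{m-1,n-|P|}$, restricted to a generic space of the same kind.

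Now take the residue of each summand on $H$. It is zero unless $H$ belongs to the polar hypersurface of that summand. Otherwise its poles lie where the other components of that hypersurface meet $H$, so it is admissible on $H$. By induction, at least $[(m-1)!]^2\stir{n-|P|}{m-1}/D^{m-2}$ summands have a pole on $H$. One summand has poles on at most $D$ hyperplanes. Summing over $j$ and $P$ gives
\begin{equation}
D\tau\ge m\sum_{b\ge1}\binom nb\frac{[(m-1)!]^2}{D^{m-2}}\stir{n-b}{m-1}
=\frac{(m!)^2}{D^{m-2}}\stir{n}{m},
\end{equation}
which is Eq.~\eqref{general}.

At fixed $m$, the right side of Eq.~\eqref{general} is asymptotic to $Z(m,n)/D^{m-1}$. A representation whose denominators have degree polynomial in $n$ can thus improve on the chain formula by at most a polynomial factor. For $m=n$ and $D=O(n)$, the bound is at least $n!/c^n$ for some constant $c$, so factorial growth cannot be avoided.

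\section{Discussions and Conclusions}

We have obtained all tree amplitudes $0\to e^-e^+N\gamma$ of massless QED in the closed form \eqref{main}. The formula contains the LLYZ sum rule as a term-by-term identity. Beyond NMHV level it has fewer terms than any shift scheme and than the MHV rules, and for $m=n$ the gain is exponential in $N$. The bound \eqref{bound} also answers the question of the most economical shift, exactly for $m=2$ and asymptotically for every fixed $m$.

The scope of these statements should be kept in mind. For NMHV amplitudes the formula only ties with the best shift. We have not shown that $Z(m,n)$ is the exact minimum over all representations, since Eq.~\eqref{general} leaves a gap. Our comparison is between explicit formulae, and we make no claim about running times. For numerical work at large $N$, the Berends--Giele recursion \cite{BG} reuses its currents and needs only $O(N2^N)$ operations.

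The proof uses the fact that the two dressings commute, and that a massless fermion propagates in a solvable way in a field of one helicity. It would be interesting to know whether a similar collapse of the vertices occurs for massive fermions or for gluons.

\end{document}
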